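# Heavy separability straight from the definition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardizzoni and Menini introduced heavily separable functors and proved three principal theorems about them: a Rafael-type criterion, the heavy separability of the tensor bialgebra functor, and the characterization of heavily separable algebras as ring epimorphisms. We give short proofs of all three at full strength. The tensor theorem reduces to the chain rule for linear parts, and needs no computation with primitive elements. The theorem on algebras follows from one conjugation in an endomorphism monoid, and needs no separability idempotent. That argument also extends the theorem to centralizing extensions of noncommutative rings.

## 1. Statements and earlier proofs

Following [1], a functor $F:\mathcal B\to\mathcal A$ is **heavily separable**, or **h-separable**, if there are maps $\Pi:\mathcal A(FX,FY)\to\mathcal B(X,Y)$ such that

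$$
\Pi(Fh)=h,\qquad \Pi(g\circ f)=\Pi(g)\circ\Pi(f) \tag{H}
$$

for all $h:X\to Y$, $f:FX\to FY$ and $g:FY\to FZ$. The definition in [1] also requires $\Pi$ to be natural. This is automatic, since (H) gives $\Pi(Fk\circ f\circ Fh)=k\circ\Pi(f)\circ h$.

The paper [1] does not single out one main theorem. We therefore treat its general criterion (Theorem 2.1), its motivating result (Theorem 4.4) and its classification of algebras (Theorem 3.13). These are Theorems A, B(ii) and C below. All numbering and comparisons refer to the arXiv version of [1].

### Adjoint functors

**Theorem A.** *Let $F:\mathcal B\to\mathcal A$ be left adjoint to $G$, with unit $\eta$ and counit $\varepsilon$.*

*(i) $F$ is h-separable if and only if there is a natural transformation $\gamma:GF\to\mathrm{Id}$ such that*

$$
\gamma\circ\eta=\mathrm{id},\qquad \gamma\circ\gamma GF=\gamma\circ G\varepsilon F. \tag{1}
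$$

*(ii) $G$ is h-separable if and only if there is a natural transformation $\delta:\mathrm{Id}\to FG$ such that $\varepsilon\circ\delta=\mathrm{id}$ and $\delta FG\circ\delta=F\eta G\circ\delta$.*

### Tensor bialgebras

Let $\mathcal M$ be a preadditive monoidal category with denumerable coproducts. Assume that, in each variable, $\otimes$ is additive and preserves these coproducts. We suppress the associativity and unit constraints.

The tensor algebra $TV=\bigoplus_{n\ge0}V^{\otimes n}$ has injections $\alpha_n:V^{\otimes n}\to TV$. Its unit is $\alpha_0$, and its multiplication is given by $m(\alpha_i\otimes\alpha_j)=\alpha_{i+j}$. Let

$$
e_V:TV\to\mathbf 1,\qquad \omega_V:TV\to V
$$

be the projections onto degrees $0$ and $1$. The algebra map $e_V$ makes $TV$ an augmented algebra.

The setting of [1] assumes in addition that $\mathcal M$ is braided and has equalizers preserved by $\otimes$. In that setting $TV$ underlies a bialgebra $\mathbf TV$ with counit $e_V$. The functor $\mathbf T:\mathcal M\to\mathrm{Bialg}(\mathcal M)$ is left adjoint to the functor $\mathbf P$ of primitive elements [2, Theorem 4.6]. Write $\eta$ and $\varepsilon$ for the unit and counit of this adjunction. As in [1], put $\xi_B=\varepsilon_B\circ\alpha_1:\mathbf PB\to B$; this is the inclusion of the primitives.

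**Theorem B.** *(i) The functor $T$ from $\mathcal M$ to augmented algebras in $\mathcal M$ is h-separable. This requires neither a braiding nor equalizers.*

*(ii) In the setting of [1], the functor $\mathbf T$ is h-separable. The maps $\gamma_V=\omega_V\circ\xi_{\mathbf TV}$ form a natural transformation $\mathbf{PT}\to\mathrm{Id}$ satisfying*

$$
\gamma\circ\eta=\mathrm{id},\qquad \gamma\circ\gamma\mathbf{PT}=\gamma\circ\mathbf P\varepsilon\mathbf T .
$$

### Algebras

Rings and ring homomorphisms are unital. For a ring homomorphism $\varphi:R\to S$, the extension $S/R$ is called h-separable if restriction of scalars $S\text{-Mod}\to R\text{-Mod}$ is h-separable.

**Theorem C.** *Let $S$ be an algebra over a commutative ring $R$. Then $S/R$ is h-separable if and only if the structure map $\varphi:R\to S$ is an epimorphism in the category of rings. In that case $S$ is commutative.*

### What was known and what is new

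Theorems A, B(ii) and C are due to Ardizzoni and Menini. Our contribution is the proofs, together with the extra generality they give in Theorem B(i) and in Theorem D of Section 5.

**Theorem A.** The proof in [1] invokes Rafael's theorem [6], reconstructs $\Pi$ from $\gamma$, and then carries out one calculation for each implication. Banerjee and Das [4, Theorem 2.3] prove a relative version along the same lines, with Rafael's part written out. We keep Rafael's formulas for passing between $\Pi$ and $\gamma$, but derive both implications from the single identity (2) below. Rafael's theorem and the reconstruction step are not needed, and one implication becomes a pair of substitutions.

**Theorem B.** The only earlier proof I know is that of [1]. It constructs the augmentation ideal functor and factors $\xi$ through it (Lemma 4.1). It then proves an identity on the tensor algebra of the augmentation ideal of $TV$ (Lemma 4.2), transfers that identity from one adjunction to another, and applies Theorem A. We verify (H) directly. Of that argument we keep only the Leibniz rule (3), whose proof takes one line. The adjunction enters only to identify $\gamma$, after heavy separability has been proved.

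**Theorem C.** Here too the only earlier proof I know is that of [1]. It uses Theorem A to characterize h-separability by a special separability idempotent (Proposition 3.4). It then calculates with products of up to three copies of this idempotent, first to prove that $S$ is commutative and then to identify the idempotent with $1\otimes1$. We use neither Theorem A nor idempotents. We apply (H) to the flip of $S\otimes_RS$, a map that also occurs in their calculation, and obtain both conclusions from one equation.

## 2. Proof of Theorem A

Both implications of (i) go through the identity

$$
\gamma_Y\circ Gf=\Pi(f)\circ\gamma_X\qquad\text{for all } f:FX\to FY. \tag{2}
$$

**Suppose that $\Pi$ satisfies (H).** Put $\gamma_X=\Pi(\varepsilon_{FX})$. Applying $\Pi$ to

$$
\varepsilon_{FX}\circ F\eta_X=\mathrm{id}_{FX}
\qquad\text{and}\qquad
\varepsilon_{FY}\circ FGf=f\circ\varepsilon_{FX}
$$

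gives $\gamma_X\circ\eta_X=\mathrm{id}_X$ and (2). For $f=Fh$, identity (2) says that $\gamma$ is natural. For $f=\varepsilon_{FY}$, it is the second equation of (1).

**Suppose that $\gamma$ is natural and satisfies (1).** Given $f:FX\to FY$, let $u=Gf\circ\eta_X$, so that $f=\varepsilon_{FY}\circ Fu$. Put $\Pi(f)=\gamma_Y\circ u$. Then $\Pi(Fh)=\gamma_Y\circ\eta_Y\circ h=h$. Identity (2) holds because

$$
\gamma_Y\circ Gf
=\gamma_Y\circ G\varepsilon_{FY}\circ GFu
=\gamma_Y\circ\gamma_{GFY}\circ GFu
=\gamma_Y\circ u\circ\gamma_X .
$$

Applying (2) to $g:FY\to FZ$ gives

$$
\Pi(g\circ f)=\gamma_Z\circ Gg\circ u=\Pi(g)\circ\gamma_Y\circ u=\Pi(g)\circ\Pi(f).
$$

This proves (i). Condition (H) is self-dual, so (ii) is (i) for the adjunction $G^{\mathrm{op}}\dashv F^{\mathrm{op}}$. ∎

## 3. Proof of Theorem B

For a morphism of augmented algebras $f:TV\to TW$, define its **linear part**

$$
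\Pi(f)=\omega_W\,f\,\alpha_1:V\to W .
$$

Clearly $\Pi(Th)=h$. It remains to show that linear parts compose.

The object $TW\otimes TW$ is a coproduct with injections $\alpha_i\otimes\alpha_j$, and

$$
\omega_W\,m=\omega_W\otimes e_W+e_W\otimes\omega_W. \tag{3}
$$

Indeed, on the summand $(i,j)$ both sides are $\mathrm{id}_W$ if $i+j=1$, and zero otherwise.

We claim that

$$
\omega_W\,f=\Pi(f)\,\omega_V. \tag{4}
$$

Compose both sides with $\alpha_n$.

- For $n=0$ both sides vanish, since $f\alpha_0=\alpha_0$.
- For $n=1$ both sides equal $\Pi(f)$.
- For $n\ge2$ the right side vanishes. The left side is $\omega_W\,m\,(f\alpha_1\otimes f\alpha_{n-1})$. It vanishes by (3), because $e_Wf\alpha_k=e_V\alpha_k=0$ for $k\ge1$.

Applying (4) to a second morphism $g:TW\to TZ$ gives

$$
\Pi(gf)=\omega_Z\,g\,f\,\alpha_1=\Pi(g)\,\omega_W\,f\,\alpha_1=\Pi(g)\,\Pi(f).
$$

This proves (i).

Bialgebra morphisms are morphisms of augmented algebras, so the same $\Pi$ shows that $\mathbf T$ is h-separable. Finally,

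$$
\Pi(\varepsilon_{\mathbf TV})=\omega_V\,\varepsilon_{\mathbf TV}\,\alpha_1=\omega_V\,\xi_{\mathbf TV}=\gamma_V .
$$

By the first implication in Section 2, this particular $\gamma$ is natural and satisfies (1). This proves (ii). ∎

*Credit.* Over a field, $\Pi(f)$ is the map induced by $f$ on the classical space of indecomposables $A^+/(A^+)^2$, where $A^+$ is the augmentation ideal [5]. Identity (4) replaces this quotient, which matters because $\mathcal M$ is not assumed to have cokernels. The projection $\omega$ was used in [3, Example 2.1] to prove ordinary separability of the tensor algebra functor.

## 4. Proof of Theorem C

**Suppose that $S/R$ is h-separable.** Let $S$ act on $N=S\otimes_RS$ by left multiplication on the first factor. By (H), the map

$$
\Pi:\operatorname{End}_R(N)\to\operatorname{End}_S(N)
$$

preserves composition and fixes every $S$-linear map. Fix $s\in S$ and consider the $R$-linear maps

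$$
\tau(x\otimes y)=y\otimes x,\qquad
\lambda(x\otimes y)=sx\otimes y,\qquad
\theta(x\otimes y)=x\otimes sy .
$$

Then $\tau^2=\mathrm{id}$, and $\theta=\tau\lambda\tau$ is $S$-linear.

Since $\lambda$ is the action of $s$, it commutes with every $S$-linear endomorphism of $N$. Applying $\Pi$ shows that $\Pi(\lambda)$ does too. In particular $\Pi(\lambda)$ commutes with $\Pi(\tau)$, so

$$
\theta=\Pi(\theta)=\Pi(\tau)\,\Pi(\lambda)\,\Pi(\tau)=\Pi(\lambda)\,\Pi(\tau^2)=\Pi(\lambda).
$$

Hence, for each $t\in S$, the map $\theta$ commutes with the $S$-linear map $x\otimes y\mapsto xyt\otimes1$. Evaluating the two composites at $1\otimes1$ gives

$$
t\otimes s=st\otimes1 . \tag{5}
$$

Multiplying the factors in (5) gives $ts=st$, so $S$ is commutative. Now let $a,b:S\to S'$ be ring homomorphisms with $a\varphi=b\varphi$. The map $x\otimes y\mapsto a(x)b(y)$ is well defined on $N$. Applying it to (5) with $t=1$ gives $b(s)=a(s)$. Thus $\varphi$ is an epimorphism.

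**Suppose that $\varphi$ is an epimorphism.** Then every $R$-linear map $f:M\to M'$ between $S$-modules is $S$-linear, so $\Pi(f)=f$ satisfies (H).

This last fact is classical [8, Proposition XI.1.2], and we recall a proof. Let $\rho:S\to\operatorname{End}_{\mathbb Z}(M\oplus M')$ be the action, and let $v$ be the automorphism $(x,y)\mapsto(x,y+f(x))$. The ring homomorphisms $\rho$ and $v\rho(-)v^{-1}$ agree on $\varphi(R)$, so they are equal. Hence $v$ is $S$-linear, and so is $f$. ∎

## 5. An extension to noncommutative base rings

The proofs of Theorems A–C are now complete. The argument of Section 4 also gives a more general result.

**Theorem D.** *Let $\varphi:R\to S$ be a homomorphism of arbitrary rings, and let $C$ be the centralizer of $\varphi(R)$ in $S$. Assume that $C$ generates $S$ as a left $R$-module. Then $S/R$ is h-separable if and only if $\varphi$ is a ring epimorphism. In that case $C$ is the centre of $S$.*

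*Proof.* The proof that an epimorphism is h-separable used no hypothesis on $R$ or $S$.

For the other implication we need a flip on $N=S\otimes_RS$. This is Skeide's flip for centred bimodules [7], which we construct here. For $x=\sum_i r_ic_i$ and $y=\sum_j r'_jd_j$, with $r_i,r'_j\in R$ and $c_i,d_j\in C$, we have

$$
\sum_i r_iy\otimes c_i=\sum_{i,j}r_ir'_jd_j\otimes c_i=\sum_j d_j\otimes xr'_j .
$$

The left side does not depend on the expression chosen for $y$, and the right side does not depend on the one chosen for $x$. So the common value depends only on $(x,y)$. The left side shows that it is biadditive, $R$-balanced and left $R$-linear in $x$. It therefore defines $\tau\in\operatorname{End}_R(N)$ with $\tau(c\otimes d)=d\otimes c$ for $c,d\in C$.

Fix $s\in C$. The formulas of Section 4 define an $R$-linear map $\lambda$ and an $S$-linear map $\theta$. The identities $\tau^2=\mathrm{id}$ and $\theta=\tau\lambda\tau$ hold on the tensors $c\otimes d$, which generate $N$ as a left $R$-module.

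If $S/R$ is h-separable, the argument of Section 4 now gives (5) for all $s\in C$ and $t\in S$. As before, every $s\in C$ is central, and two ring homomorphisms that agree on $\varphi(R)$ agree on $C$. They therefore agree on $S$. ∎

**Corollary.** *Let $R$ be a nonzero ring, $n\ge1$, and $\Gamma$ a group. Then $M_n(R)/R$ is h-separable if and only if $n=1$, and $R\Gamma/R$ is h-separable if and only if $\Gamma$ is trivial.*

*Proof.* The extension $R/R$ is h-separable. For the converse, Theorem D applies in both cases, since the matrix units and the group elements centralize $R$. In the first case the matrix units must be central, so $n=1$. In the second case (5) gives $1\otimes g=g\otimes1$ for all $g\in\Gamma$. The tensors $g\otimes g'$ form a left $R$-basis of $R\Gamma\otimes_RR\Gamma$, so $g=1$. ∎

The matrix statement is [1, Lemma 3.11], proved there by a calculation with the coefficients of a separability idempotent. The group ring statement answers a question of Caenepeel recorded in [1, Remark 3.19], where the case of commutative $R$ is settled.
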